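\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,titlesec,hyperref}
\usepackage[a4paper,margin=1in]{geometry}
\titleformat{\subsection}[runin]{\bfseries}{\thesubsection}{1em}{}[.]
\setlist{noitemsep,topsep=0.2em}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\Sh}{\mathcal{S}}
\newcommand{\XX}{\mathfrak{X}}
\newcommand{\toto}{\rightrightarrows}
\newcommand{\rar}[1]{\overrightarrow{#1}}
\newcommand{\lar}[1]{\overleftarrow{#1}}
\newcommand{\lin}{\mathrm{lin}}
\newcommand{\can}{\mathrm{can}}
\DeclareMathOperator{\At}{At}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}

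\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{innerclaim}{Claim}
\newenvironment{claim}[1]{\renewcommand\theinnerclaim{#1}\innerclaim}{\endinnerclaim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Atiyah classes and the linearization of Poisson groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a Poisson groupoid is linearizable around its unit section whenever the Atiyah class of its Lie bialgebroid vanishes. It follows that dual integrations of all coboundary Lie bialgebroids are linearizable, which was known for triangular Lie bialgebroids and for Lie bialgebras. If the double of the bialgebroid is an exact Courant algebroid, the condition is also necessary, and it is equivalent to linearizability to third order. We use this to determine exactly which pair Poisson groupoids are linearizable. In general, linearizability cannot be tested order by order: we construct a Poisson groupoid that is formally but not smoothly linearizable, and Poisson--Lie groups whose first obstruction has arbitrarily high order.
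\end{abstract}

MSC classes: 53D17, 58H05
\tableofcontents

\section*{Introduction}\addcontentsline{toc}{section}{Introduction}

The subject of this paper is the local form of a multiplicative Poisson structure near the units of a Lie groupoid. Let $(\GG,\Pi)\toto M$ be a Poisson groupoid with Lie bialgebroid $(A,A^*)$. The normal bundle of $M$ in $\GG$ is $A$, and the Lie algebroid $A^*$ equips it with a linear Poisson structure $\Pi_\lin$.

\begin{definition}
The Poisson groupoid $(\GG,\Pi)$ is \emph{linearizable} if there is a Poisson diffeomorphism $(A,\Pi_\lin)\dashrightarrow(\GG,\Pi)$ between neighbourhoods of $M$ that is the identity on $M$.
\end{definition}

Symplectic groupoids are linearizable by the Lagrangian neighbourhood theorem \cite{Wei}. Poisson--Lie groups need not be \cite{CGR}, but Alekseev and Meinrenken \cite{AM} proved that the dual of a coboundary Poisson--Lie group always is. The problem for general Poisson groupoids was posed by Smilde \cite{Sm1}.

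\begin{question}[\cite{Sm1}]\label{q}
Which Poisson groupoids are linearizable?
\end{question}

Smilde proved linearizability in two cases: when $(A^*,A)$ is triangular, and when $(A,A^*)$ is triangular with an $r$-matrix of cosymplectic type. He also showed that a linearizable pair groupoid $(M\times M,\pi\times(-\pi))$ must have a regular base. His first theorem does not contain that of Alekseev and Meinrenken, since it requires $[r,r]=0$, and his results on pair groupoids leave open the regular structures that are not of cosymplectic type. We close both gaps.

\subsection*{Sufficient conditions}
A Lie bialgebroid has an \emph{Atiyah class} $\At(A,A^*)$ (Definition \ref{def:at}). It is the obstruction to finding a spray on the Lie algebroid of the cotangent groupoid $T^*\GG\toto A^*$ that preserves the cotangent algebroid structure of $\Pi_\lin$.

\begin{theorem}[Theorem \ref{thm:main}]\label{thm:intromain}
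If $\At(A,A^*)=0$, then every Poisson groupoid integrating $(A,A^*)$ is linearizable.
\end{theorem}

\begin{theorem}[Theorem \ref{thm:cob}]\label{thm:introcob}
Every dual integration of a coboundary Lie bialgebroid is linearizable. That is, $(\GG,\Pi)$ is linearizable whenever $d_A=[r,\cdot\,]_{A^*}$ for some $r\in\Gamma(\wedge^2A^*)$, with no further condition on $[r,r]$.
\end{theorem}

Theorem \ref{thm:cob} allows additional central terms in $d_A$. In that form it contains both of Smilde's linearization theorems for groupoids, as well as the linearizability theorem of \cite{AM}.

The class $\At(A,A^*)$ is an instance of the Atiyah class of a dg Lie algebroid, due to Mehta, Sti\'enon and Xu \cite{MSX}. That such classes obstruct equivariant exponential maps is a known principle; see \cite{LGV} for Lie pairs and \cite{SSX} for dg manifolds. For Lie bialgebras the Atiyah class was studied in \cite{LGV,Hong}, and it is known to vanish in the coboundary case. Laurent-Gengoux and Voglaire \cite{LGV} showed that it vanishes exactly when the dressing action is linearizable, and they asked whether the Poisson structure is then linearizable too. Theorem \ref{thm:intromain} gives a positive answer. When $M$ is a point, one can also reach this answer through the work of Fernandes and M\u{a}rcu\c{t} \cite{FM}, who relate Poisson linearization around a Poisson submanifold to linearization of the cotangent algebroid. We need a version of that relation for coisotropic submanifolds (Theorem \ref{thm:nbhd}). Its proof adapts Meinrenken's proof of the Lagrangian neighbourhood theorem \cite[Section 4]{Mei}.

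\subsection*{Necessary and sufficient conditions}
Every Poisson groupoid is linearizable to order two, in the sense of Definition \ref{def:order}. For a natural class of groupoids, the next order settles Question \ref{q}.

\begin{theorem}[Theorem \ref{thm:exact}]\label{thm:introexact}
Suppose that the double $A\oplus A^*$ is an exact Courant algebroid. Then $(\GG,\Pi)$ is linearizable if and only if it is linearizable to order three, if and only if $\At(A,A^*)=0$.
\end{theorem}

This applies to all pair groupoids, where the answer can be put in classical terms. Let $\pi$ be regular, with symplectic foliation $(\FF,\omega)$ and normal bundle $\nu$. A holonomy-invariant torsion-free connection $\nabla$ on the local leaf spaces and a holonomy-invariant tensor $C\in\Gamma(S^3\nu^*\otimes\nu)$ define an operator on basic functions,
\begin{equation}\label{eq:D}
(D_{\nabla,C}f)(v)=\nabla^3f(v,v,v)+df\big(C(v,v,v)\big).
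\end{equation}
It induces a map $H^2(\FF)\to H^2(\FF;S^3\nu^*)$ in foliated cohomology.

\begin{theorem}[Theorem \ref{thm:pair}]\label{thm:intropair}
The pair groupoid $(M\times M,\pi\times(-\pi))$ is linearizable if and only if $\pi$ is regular and $D_{\nabla,C}[\omega]=0$ for some such $\nabla$ and $C$.
\end{theorem}

For instance, a one-parameter family of symplectic spheres has a linearizable pair groupoid if the area is a Morse function of the parameter $y$, but not if the area is $2+\sin^3y$.

One would like Theorem \ref{thm:introexact} to hold for all Poisson groupoids, perhaps with three replaced by a higher or infinite order. Every such statement is false.

\begin{theorem}[Section \ref{sec:counter}]\label{thm:introcounter}
Among the Poisson groupoids with $(A,A^*)$ triangular, there exist
\begin{enumerate}[label=(\roman*)]
\item a linearizable groupoid with $\At(A,A^*)\neq0$;
\item for each $n\geq2$, a Poisson--Lie group that is linearizable to order $n$ but not linearizable;
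\item a groupoid that is formally linearizable but not linearizable.
\end{enumerate}
\end{theorem}

Poisson--Lie groups whose first obstruction has order five were recently found by Bahayou \cite{Bah}. Part (ii) uses Poisson tensors of the same vertical kind. We do not give a computable necessary and sufficient condition for arbitrary Poisson groupoids, and we do not know whether (iii) can occur for a Poisson--Lie group.

\subsection*{Relation with Poisson diffeomorphisms}
By \cite[Theorem 2.11]{Sm2}, the coisotropic bisections of a linearizable Poisson groupoid form a regular embedded Lie subgroup of the group of all bisections. This now applies to every groupoid with vanishing Atiyah class. In particular, under the condition of Theorem \ref{thm:intropair}, the Poisson diffeomorphisms of $(M,\pi)$ form a regular embedded Lie subgroup of $\mathrm{Diff}(M)$.

\section{Coisotropic submanifolds and their linearization}

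Let $L$ be a closed embedded coisotropic submanifold of a Poisson manifold $(P,\Pi)$, with normal bundle $NL$. Objects on $P$ are considered as germs along $L$. In particular, our results also hold for local groupoids.

\subsection{The weight filtration}
Let $\II\subset\XX^\bullet(P)$ be the kernel of the projection $\XX^\bullet(P)\to\Gamma(\wedge^\bullet NL)$. In coordinates $(x,v)$ with $L=\{v=0\}$, this ideal is generated by the functions $v^a$ and the vector fields $\partial_{x^i}$. We give these generators weight one, and we give $x^i$ and $\partial_{v^a}$ weight zero. The Schouten bracket satisfies
\begin{equation}\label{eq:filt}
[\II^j,\II^k]\subset\II^{j+k-1}.
\end{equation}
The quotient $\OO_k=\II^k/\II^{k+1}$ is canonically the space of multivector fields on $NL$ that are homogeneous of weight $k$. This is the $k$-eigenspace of $\LL_E+\deg$, where $E$ is the Euler vector field of $NL$ and $\deg$ multiplies a $j$-vector field by $j$. Coisotropy means that $\Pi\in\II$, and $\Pi_\lin$ is the class of $\Pi$ in $\OO_1$.

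A tubular neighbourhood is always required to induce the identity on $NL$. This costs nothing: the normal derivative of a Poisson diffeomorphism $(NL,\Pi_\lin)\dashrightarrow(P,\Pi)$ fixing $L$ is an automorphism of $\Pi_\lin$, so we may compose with its inverse.

\begin{definition}\label{def:order}
The structure $\Pi$ is \emph{linearizable to order $k$} around $L$ if $\Pi-\Pi_\lin\in\II^{k+1}$ in some tubular neighbourhood. It is \emph{formally linearizable} if one tubular neighbourhood works for all $k$.
\end{definition}

If $L$ is a point, this is the usual condition on $k$-jets.

\subsection{Euler-like vector fields}
A vector field $X$ is \emph{Euler-like} if it lies in $\II$ and its class in $\OO_1$ is $E$. These fields form a convex set. By a theorem of Bursztyn, Lima and Meinrenken \cite{BLM} (see also \cite[Section 3]{Mei}), an Euler-like vector field equals $E$ in a unique germ of a tubular neighbourhood.

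\begin{lemma}\label{lem:euler}
The structure $\Pi$ is linearizable around $L$ if and only if $[X,\Pi]+\Pi=0$ for some Euler-like $X$. It is linearizable to order $k$ if and only if $[X,\Pi]+\Pi\in\II^{k+1}$ for some Euler-like $X$.
\end{lemma}
\begin{proof}
Work in the tubular neighbourhood in which $X=E$. The equation $\LL_E\Pi=-\Pi$ says that $\Pi$ is homogeneous of weight one, so that $\Pi=\Pi_\lin$. For the second statement, note that $\LL_E+1$ multiplies the weight $j$ term in the Taylor expansion of $\Pi$ by $j-1$.
\end{proof}

\subsection{Cotangent algebroids as graded manifolds}
We use the standard dictionary between vector bundles and graded manifolds \cite{Vai,Roy,Meh}. The functions on $V[1]$ are the sections of $\wedge^\bullet V^*$. Degree-preserving maps are vector bundle maps. Vector fields of degree zero are linear vector fields on $V$, so their flows exist as long as the flows on the base do. Accordingly, points and curves below may be read in the underlying vector bundles.

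A Lie algebroid structure is a homological vector field $Q$, namely its differential, and Lie algebroid morphisms are the \emph{$Q$-maps}, those that intertwine these fields. The tangent bundle of $V[1]$ carries the tangent lift of $Q$, and the tangent map of a $Q$-map is a $Q$-map. A vector field of degree zero commutes with $Q$ if and only if it is a $Q$-map into the tangent bundle.

The functions on $T^*[1]P$ are the multivector fields, and the Schouten bracket comes from a symplectic form $\omega_\can$ of degree one. We let $Q=\pm[\Pi,\cdot\,]$ be the differential of the cotangent algebroid, whose anchor is $df\mapsto\{f,\cdot\}$. The ideal $\II$ cuts out the Lagrangian submanifold $\NN=N^*L[1]$, whose algebra of functions is $\OO_0$. The normal bundle of $\NN$ is
\[
p\colon\BB=T^*[1]NL\longrightarrow\NN,
\]
and $\OO_k$ consists of the functions on $\BB$ of polynomial degree $k$ in the fibres of $p$. By \eqref{eq:filt}, $Q$ preserves the filtration. The induced vector field on $\BB$ is the differential of $\Pi_\lin$, which we also denote by $Q$.

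\begin{definition}
An \emph{algebroid linearization} is a germ along $L$ of a $Q$-isomorphism $\Phi\colon\BB\dashrightarrow T^*[1]P$ that induces the identity on $\NN$ and on its normal bundle.
\end{definition}

Such a map need not be the cotangent lift of its base map.

\section{Sprays on Lie bialgebroids}

From now on $(P,L)=(\GG,M)$, for a Poisson groupoid with bialgebroid $(A,A^*)$. We write $\rho$, $d_A$ for the anchor and differential of $A$, and $\rho_*$, $[\cdot,\cdot]_*$, $d_*$ for the structure of the conormal algebroid $A^*$. The linear function on $A$ given by $\gamma\in\Gamma(A^*)$ is $\ell_\gamma$.

\subsection{Vertical and complete lifts}
The structure maps of the cotangent groupoid $T^*\GG\toto A^*$ are Lie algebroid morphisms \cite{Mac}. In other words, the structure maps of
\[
\HH=T^*[1]\GG\toto\NN=A^*[1]
\]
are $Q$-maps \cite{Meh}. For $f\in\Gamma(\wedge^\bullet A)$, the pullbacks by the target and the source are the right- and left-invariant multivector fields $\tilde t^*f=\rar f$ and $\tilde s^*f=\lar f$. Both have the same class $f^v\in\OO_0$, the \emph{vertical lift}. The class $f^c\in\OO_1$ of $\rar f-\lar f$ is the \emph{complete lift}. It follows that
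\begin{equation}\label{eq:lifts}
(fg)^c=f^cg^v+f^vg^c,\qquad Qf^v=(d_*f)^v,\qquad Qf^c=(d_*f)^c.
\end{equation}
For $f\in C^\infty(M)$ we have $f^c=\ell_{d_Af}$. For $a,b\in\Gamma(A)$, the vector field $\rar a-\lar a$ restricts to $\rho(a)$ on $M$, and its bracket with $\rar b$ is $\rar{[a,b]}$. Hence $a^c$ is the linear vector field given by
\begin{equation}\label{eq:ac}
a^c(f)=\rho(a)f,\qquad a^c(\ell_\gamma)=\ell_{\iota_ad_A\gamma+d_A\langle\gamma,a\rangle}.
\end{equation}
The Lie algebroid $\ker T\tilde s|_\NN$ of $\HH$ is canonically the normal bundle $\BB=T^*[1]A$, and this identification respects $Q$. Its anchor $\varrho=T\tilde t\colon\BB\to T\NN$ is given by $\varrho(b)f=f^c(b)$.

\subsection{The Atiyah class}
\begin{definition}
A \emph{spray} is a derivation $Z$ of the algebra $\XX^\bullet(A)$ that preserves degrees, maps $\OO_k$ to $\OO_{k+1}$, and satisfies $Z(f^v)=f^c$ for all $f\in\Gamma(\wedge^\bullet A)$. It is \emph{invariant} if $[Q,Z]=0$.
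\end{definition}

Equivalently, $Z$ is a vector field on $\BB$ of degree zero and weight one with $Tp(Z(b))=\varrho(b)$. Sprays exist in local coordinates and can be glued with a partition of unity on $M$.

A derivation of weight one that kills $\OO_0$ is the same as an element of the complex $\Hom_{\OO_0}(\OO_1,\OO_2)$, whose differential is $[Q,\cdot\,]$. Sprays form an affine space over the degree zero part of this complex. By \eqref{eq:lifts}, $[Q,Z]$ kills $\OO_0$, so it is a cocycle of degree one.

\begin{definition}\label{def:at}
The \emph{Atiyah class} $\At(A,A^*)\in H^1\big(\Hom_{\OO_0}(\OO_1,\OO_2)\big)$ is the class of $[Q,Z]$, for any spray $Z$.
\end{definition}

It depends only on the bialgebroid, and it vanishes if and only if an invariant spray exists.

\subsection{Sprays from derivations}
Let $D$ be a derivation of the vector bundle $A^*$. It acts on functions through its symbol, and it extends to $\Gamma(\wedge^\bullet A^*)$ and, by duality, to $\Gamma(A)$. Let $V_D$ be the linear vector field on $A$ with $V_D(\ell_\gamma)=\ell_{D\gamma}$, so that $[V_D,a^v]=(Da)^v$. If $D$ is a derivation of the Lie algebroid $A^*$, then $V_D$ is a Poisson vector field. For $D=\ad_\alpha=[\alpha,\cdot\,]_*$ it is the Hamiltonian vector field $H_\alpha=\{\ell_\alpha,\cdot\}$.

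For $\alpha\in\Gamma(A^*)$, define a derivation of $\XX^\bullet(A)$ of degree zero and weight one by
\[
Z_{\alpha,D}=\ell_\alpha\,\LL_{V_D}+V_D\wedge\iota_{d\ell_\alpha}.
\]

\begin{lemma}\label{lem:spray}
\begin{enumerate}[label=(\roman*)]
\item If $d_A=\sum_j\alpha_j\wedge D_j$ is a finite sum, then $Z=\sum_jZ_{\alpha_j,D_j}$ is a spray.
\item If $D$ is a derivation of the Lie algebroid $A^*$, then
\[
[Q,Z_{\alpha,D}]=-H_\alpha\wedge\LL_{V_D}-V_D\wedge\LL_{H_\alpha}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(i) It suffices to check $Z(f^v)=f^c$ in degrees zero and one. For a function, $Z(f^v)=\sum_j\ell_{\alpha_j}D_jf=\ell_{d_Af}$. For $a\in\Gamma(A)$,
\[
Z(a^v)=\sum_j\ell_{\alpha_j}(D_ja)^v+\langle\alpha_j,a\rangle V_{D_j}.
\]
This vector field sends $f\in C^\infty(M)$ to $\iota_ad_Af=\rho(a)f$. It sends $\ell_\gamma$ to the linear function of
\[
\sum_j\langle\gamma,D_ja\rangle\alpha_j+\langle\alpha_j,a\rangle D_j\gamma
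=\sum_j\iota_a(\alpha_j\wedge D_j\gamma)+\big(D_j\langle\gamma,a\rangle\big)\alpha_j .
\]
By \eqref{eq:ac}, it is therefore $a^c$.

(ii) Since $V_D$ is Poisson, $QV_D=0$ and $[Q,\LL_{V_D}]=0$. Moreover $Q\ell_\alpha=-H_\alpha$, and Cartan's formula in the cotangent algebroid gives $Q\iota_{d\ell_\alpha}+\iota_{d\ell_\alpha}Q=\LL_{H_\alpha}$. Now apply the Leibniz rule.
\end{proof}

\section{Linearization of Poisson groupoids}

\subsection{A neighbourhood theorem for coisotropic submanifolds}
We first show that it is enough to linearize the cotangent algebroid.

\begin{theorem}\label{thm:nbhd}
A Poisson manifold $(P,\Pi)$ is linearizable around a closed embedded coisotropic submanifold $L$ if and only if it admits an algebroid linearization.
\end{theorem}
\begin{proof}
The cotangent lift of a linearization is an algebroid linearization. Conversely, let $\Phi$ be given. Use it to transport the scalar multiplications $\kappa_t$, $0\le t\le1$, and the Euler vector field $\EE$ of $\BB\to\NN$ to a neighbourhood of $\NN$ in $T^*[1]P$. They have degree zero and commute with $Q$.

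Filter the differential forms on $T^*[1]P$ by the powers of the ideal generated by $\II$ and $d\II$. Since $\NN$ is Lagrangian, $\omega_\can$ has weight at least one. Thus
\[
\lambda=\int_0^1\kappa_t^*\iota_\EE\omega_\can\,\frac{dt}{t}
\]
is a smooth one-form of degree one with $d\lambda=\omega_\can$. From $\LL_Q\omega_\can=0$ we get $\LL_Q\lambda=0$. The integral divides the term of weight $k$ by $k$, so $\lambda-\iota_\EE\omega_\can$ has weight at least two.

Define $Y$ by $\iota_Y\omega_\can=\lambda$. It has degree zero, commutes with $Q$, and satisfies $\LL_Y\omega_\can=\omega_\can$. The vector field $\deg$ satisfies the last equation too. Hence $Y-\deg$ is a derivation of degree zero of both the wedge product and the Schouten bracket. Let $X\in\XX(P)$ be its restriction to functions. Since a multivector field of positive degree is determined by its brackets with functions, induction on the degree gives $Y-\deg=\LL_X$. Now $[\deg,Q]=Q$, so
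\[
0=[Y,Q]=\pm\big[[X,\Pi]+\Pi,\cdot\,\big],
\]
and therefore $[X,\Pi]+\Pi=0$.

It remains to see that $X$ is Euler-like. Take coordinates $(x,v)$ as before, with conjugate coordinates $\eta_i=\partial_{x^i}$ and $\xi_a=\partial_{v^a}$ of weights one and zero. The coefficients of $d\eta_i$ and $d\xi_a$ in $\iota_{Y-\EE}\omega_\can$ are $\pm(Y-\EE)x^i$ and $\pm(Y-\EE)v^a$. They therefore lie in $\II$ and $\II^2$, respectively. As $\EE x^i\in\II$ and $\EE v^a-v^a\in\II^2$, we find $Xx^i\in\II$ and $Xv^a-v^a\in\II^2$. Lemma \ref{lem:euler} finishes the proof.
\end{proof}

\subsection{The exponential map of an invariant spray}
\begin{theorem}\label{thm:main}
For a Poisson groupoid $(\GG,\Pi)\toto M$, the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $\At(A,A^*)=0$;
\item there is an algebroid linearization $\Phi\colon\BB\dashrightarrow\HH$ with $\tilde s\circ\Phi=p$.
\end{enumerate}
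If they hold, then $(\GG,\Pi)$ is linearizable.
\end{theorem}
\begin{proof}
The last assertion follows from (ii) and Theorem \ref{thm:nbhd}.

\textit{(i) $\Rightarrow$ (ii).} Let $Z$ be an invariant spray. Consider
\[
\mathcal K=\{(b,h)\in\BB\times\HH: p(b)=\tilde t(h)\}.
\]
Right translation $R\colon\mathcal K\to T\HH$, $R(b,h)=T\tilde m(b,0_h)$, is a $Q$-map, because the multiplication $\tilde m$ is one. Since $Tp(Z(b))=\varrho(b)=T\tilde t(R(b,h))$, the formula
\[
\widetilde Z(b,h)=\big(Z(b),R(b,h)\big)
\]
defines a vector field of degree zero on $\mathcal K$. It is a $Q$-map into $T\mathcal K$, so its flow consists of $Q$-maps. The underlying vector field on $A\times_M\GG$ vanishes along $M$, so the flow exists up to time one over a neighbourhood of $M$.

Let $(b(\tau),h(\tau))$ be the integral curve starting at $(b,1_{p(b)})$, and put $\Phi(b)=h(1)$. This is a composition of $Q$-maps. The curve $h$ stays in one source fibre, so $\tilde s\circ\Phi=p$. Since $\widetilde Z$ has weight one with respect to the scaling of $b$, we have $\Phi(\tau b)=h(\tau)$. Hence $\Phi$ is the identity on $\NN$ and $\frac{d}{d\tau}|_{0}\Phi(\tau b)=b$. In particular, $\Phi$ covers a tubular neighbourhood of $M$ in $\GG$. It is a fibrewise isomorphism $T^*A\to T^*\GG$ over $M$, and hence over a neighbourhood of $M$.

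\textit{(ii) $\Rightarrow$ (i).} For $b\in\BB$ and small $\tau$, the curve $h(\tau)=\Phi(\tau b)$ lies in a source fibre. Right translation of its velocity to the units gives a curve $b(\tau)$ in $\BB$ with $b(0)=b$ and $p(b(\tau))=\tilde t(h(\tau))$. Put $Z(b)=\dot b(0)$. Then $Tp(Z(b))=\varrho(b)$. Replacing $b$ by $cb$ replaces $b(\tau)$ by $c\,b(c\tau)$, so $Z$ has weight one. All maps used are $Q$-maps, so $Z$ is an invariant spray.
\end{proof}

\begin{remark}
For a Poisson--Lie group, $\tilde s$ is the left trivialization, which identifies $T^*\GG$ with the action algebroid of the dressing action. Condition (ii) then says that this action is linearizable at the identity. This is the hypothesis in the question of \cite{LGV}.
\end{remark}

\subsection{Dual integrations of coboundary Lie bialgebroids}
The pair $(A^*,A)$ is a \emph{coboundary} (or \emph{exact} \cite{LX}) Lie bialgebroid if $d_A=[r,\cdot\,]_*$ for some $r\in\Gamma(\wedge^2A^*)$. Our sign convention is
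\[
[\alpha\wedge\beta,\cdot\,]_*=\alpha\wedge\ad_\beta-\beta\wedge\ad_\alpha ;
\]
the opposite one replaces $r$ by $-r$. We call $\zeta\in\Gamma(A^*)$ \emph{central} if $\ad_\zeta=0$.

\begin{theorem}\label{thm:cob}
Suppose that
\[
d_A=[r,\cdot\,]_*+\sum_{i=1}^k\zeta_i\wedge D_i,
\]
where $r\in\Gamma(\wedge^2A^*)$, the sections $\zeta_i$ are central, and the $D_i$ are derivations of the Lie algebroid $A^*$. Then $\At(A,A^*)=0$, and every Poisson groupoid integrating $(A,A^*)$ is linearizable.
\end{theorem}
\begin{proof}
The module $\Gamma(A^*)$ is finitely generated, so $r$ is a finite sum $\sum_j\alpha_j\wedge\beta_j$. By Lemma \ref{lem:spray}(i),
\[
Z=\sum_j\big(Z_{\alpha_j,\ad_{\beta_j}}-Z_{\beta_j,\ad_{\alpha_j}}\big)+\sum_iZ_{\zeta_i,D_i}
\]
is a spray. By Lemma \ref{lem:spray}(ii), the commutator $[Q,Z_{\alpha,\ad_\beta}]=-H_\alpha\wedge\LL_{H_\beta}-H_\beta\wedge\LL_{H_\alpha}$ is symmetric in $\alpha$ and $\beta$. So the first sum commutes with $Q$. The second does as well, since $H_{\zeta_i}=0$. Apply Theorem \ref{thm:main}.
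\end{proof}

The case $k=0$ is Theorem \ref{thm:introcob}. It reduces to \cite[Theorem 3.16]{Sm1} when $[r,r]_*=0$, and to the linearizability theorem of \cite{AM} when $M$ is a point.

\begin{example}[Cosymplectic type]
Let $(A,A^*)$ be triangular, with $r$-matrix $\pi_A\in\Gamma(\wedge^2A)$ induced by a cosymplectic structure $(\zeta_1,\dots,\zeta_k,\omega)$ on $A$ with Reeb sections $R_i$, as in \cite{Sm1}. Then $K=\pi_A^\sharp\omega^\flat$ equals $\mathrm{id}-\sum_i\zeta_i\otimes R_i$. Let $\iota_K$ be the derivation of $\Gamma(\wedge^\bullet A^*)$ that kills functions and extends $K^*$. Using $[\gamma,\beta]_*=\LL_{\pi_A^\sharp\gamma}\beta-\iota_{\pi_A^\sharp\beta}d_A\gamma$ and $d_A\omega=0$, we get
\[
[\omega,f]_*=K^*d_Af,\qquad
[\omega,\gamma]_*=\iota_Kd_A\gamma-\LL_{\pi_A^\sharp\gamma}\omega=\iota_Kd_A\gamma-d_AK^*\gamma .
\]
Thus $[\omega,\cdot\,]_*=[\iota_K,d_A]$. Since $d_A=[\iota_{\mathrm{id}},d_A]$ and the $\zeta_i$ are closed,
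\[
d_A=[\omega,\cdot\,]_*+\sum_i\zeta_i\wedge\LL_{R_i}.
\]
The $\zeta_i$ are closed and lie in $\ker\pi_A^\sharp$, so they are central. The $\LL_{R_i}$ preserve the cosymplectic structure, so they are derivations of $A^*$. Theorem \ref{thm:cob} therefore also contains \cite[Theorem 3.23]{Sm1}.
\end{example}

\section{Obstructions to linearization}

\subsection{The third-order obstruction}
The inversion $i$ of $\GG$ satisfies $i_*\Pi=-\Pi$. The inversion of $\HH$ acts on $j$-vector fields by $\tilde\imath^*=(-1)^ji_*$. It exchanges $\rar f$ and $\lar f$, and it acts on $\OO_k$ by $(-1)^k$.

If $X$ is Euler-like, so is $i_*X$, and $[i_*X,\Pi]+\Pi=-i_*([X,\Pi]+\Pi)$. By averaging, we may therefore assume in Lemma \ref{lem:euler} that $X$ is \emph{symmetric}, meaning $i_*X=X$. For any symmetric Euler-like $X$, the bivector $[X,\Pi]+\Pi\in\II^2$ is odd under $\tilde\imath^*$, so it lies in $\II^3$. Hence every Poisson groupoid is linearizable to order two.

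Let $\Omega^1(\NN)$ be the $\OO_0$-module of one-forms on $\NN$, graded so that $df$ has the degree of $f$. The dual of the anchor $\varrho$ is the map
\[
\mathsf c\colon\Omega^1(\NN)\to\OO_1,\qquad \mathsf c(df)=f^c .
\]
It is a map of dg modules by \eqref{eq:lifts}.

\begin{proposition}\label{prop:obstruction}
If $(\GG,\Pi)$ is linearizable to order three, then
\[
\mathsf c^*\At(A,A^*)=0\quad\text{in }H^1\big(\Hom_{\OO_0}(\Omega^1(\NN),\OO_2)\big).
\]
\end{proposition}
\begin{proof}
Choose a symmetric Euler-like $X$ with $[X,\Pi]+\Pi\in\II^4$, and put $\EE=\LL_X+\deg$. This derivation commutes with $\tilde\imath^*$ and acts on $\OO_k$ by $k$. By \eqref{eq:filt}, the commutator $[\EE,Q]=\pm[[X,\Pi]+\Pi,\cdot\,]$ takes values in $\II^3$.

For $f\in\Gamma(\wedge^\bullet A)$, let $u_f=\frac12(\rar f+\lar f)$ and $w_f=\rar f-\lar f$. Then $\EE u_f$ lies in $\II$ and is even under $\tilde\imath^*$, so it lies in $\II^2$. Let $S(f)\in\OO_2$ be the class of $4\EE u_f$. Since $Qu_f=u_{d_*f}$, we have $QS(f)=S(d_*f)$. The identity $u_{fg}=u_fu_g+\frac14w_fw_g$ gives
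\[
S(fg)=S(f)g^v+f^vS(g)+2f^cg^c .
\]
For any spray $Z$, the map $f\mapsto Z(f^c)$ satisfies the same identity, by \eqref{eq:lifts}. So $T(f)=Z(f^c)-S(f)$ is a derivation $\OO_0\to\OO_2$ of degree zero, that is, an element of $\Hom_{\OO_0}(\Omega^1(\NN),\OO_2)$. Finally,
\[
QT(f)-T(d_*f)=[Q,Z]f^c,
\]
so $[Q,Z]\circ\mathsf c$ is exact.
\end{proof}

\subsection{Bialgebroids with exact double}
The double $A\oplus A^*$ is a Courant algebroid with anchor $\rho+\rho_*$ \cite{LWX}. It is called \emph{exact} if the sequence
\begin{equation}\label{eq:exact}
0\longrightarrow T^*M\xrightarrow{(\rho_*^*,\,\rho^*)}A\oplus A^*\xrightarrow{\rho+\rho_*}TM\longrightarrow0
\end{equation}
is exact. This holds for symplectic groupoids and for pair groupoids.

\begin{theorem}\label{thm:exact}
If the double of $(A,A^*)$ is exact, the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $(\GG,\Pi)$ is linearizable;
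\item $(\GG,\Pi)$ is linearizable to order three;
\item $\At(A,A^*)=0$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Theorem \ref{thm:main} and Proposition \ref{prop:obstruction}, it suffices to show that $\mathsf c$ is a homotopy equivalence of dg $\OO_0$-modules. Its cone $\mathcal C$ is finitely generated and projective over $\OO_0=\Gamma(\wedge^\bullet A)$. Let $\OO_0^+$ be the nilpotent ideal of elements of positive degree.

Modulo $\OO_0^+$, the modules $\Omega^1(\NN)$ and $\OO_1$ become the sections of the complexes
\[
T^*M\xrightarrow{\rho_*^*}A\qquad\text{and}\qquad A^*\xrightarrow{-\rho_*}TM ,
\]
in degrees zero and one. By \eqref{eq:ac} and $f^c=\ell_{d_Af}$, the map $\mathsf c$ becomes $(\rho^*,\rho)$. So $\mathcal C/\OO_0^+\mathcal C$ is the complex \eqref{eq:exact}, up to signs, and it has a $C^\infty(M)$-linear contraction. Lift this to an $\OO_0$-linear map $h$ of degree $-1$ on $\mathcal C$. The map $[Q,h]$ is $\OO_0$-linear, commutes with $Q$, and is the identity modulo $\OO_0^+$. It is therefore invertible, and $h[Q,h]^{-1}$ is a contraction of $\mathcal C$.
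\end{proof}

\subsection{The pair Poisson groupoid}
Let $\FF$ be a foliation on $M$ with normal bundle $\nu$. Let $\Sh^k$ be the sheaf of basic sections of $S^k\nu^*$. Leafwise forms give a fine resolution of it, so $H^\bullet(M;\Sh^k)=H^\bullet(\FF;S^k\nu^*)$.

A \emph{transverse pair} $(\nabla,C)$ consists of a torsion-free connection $\nabla$ and a tensor $C\in\Gamma(S^3T^*N\otimes TN)$ on each local leaf space $N$, compatible with the transition maps of the foliation. Formula \eqref{eq:D} then defines a morphism of sheaves $D_{\nabla,C}\colon\Sh^0\to\Sh^3$, and hence a map in cohomology. The existence of $\nabla$ alone is the classical problem of Molino \cite{Mol}; see \cite{Xia} for its relation to Atiyah classes of dg manifolds.

\begin{theorem}\label{thm:pair}
Let $(M,\pi)$ be a Poisson manifold and $\Pi=\pi\times(-\pi)$. The following are equivalent:
\begin{enumerate}[label=(\roman*)]
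\item $(M\times M,\Pi)$ is linearizable around the diagonal;
\item it is linearizable to order three;
\item $\pi$ is regular, and its symplectic foliation $(\FF,\omega)$ has a transverse pair with $D_{\nabla,C}[\omega]=0$ in $H^2(\FF;S^3\nu^*)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Conditions (i) and (ii) are equivalent by Theorem \ref{thm:exact}, and (i) implies that $\pi$ is regular by \cite[Theorem 3.26]{Sm1}. So assume that $\pi$ is regular. The symplectic foliation of $\Pi$ is $\FF\times\FF$, with leafwise form $\Omega=t^*\omega-s^*\omega$.

Consider the sheaf on $M$ of germs along the diagonal of leafwise forms on $M\times M$. Let $F^k$ be the $k$-th power of the ideal generated by the functions that vanish on the diagonal and their leafwise differentials. Each $F^k$ is a complex of fine sheaves.

\begin{claim}{1}
The complex $F^3/F^4$ is a fine resolution of $\Sh^3$.
\end{claim}
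\begin{proof}[Proof of Claim 1]
Take foliated coordinates $(x,y)$ on $M$, with $y$ constant on the leaves. On $M\times M$, use the coordinates $(x,y)$ of the source and the differences $(u,w)$ between those of the target and the source. Then $F^1$ is generated by $u$, $w$ and $du$. The homotopy operator of the contraction $(x,u)\mapsto(\tau x,\tau u)$ preserves each $F^k$. Hence $F^k$ resolves the sheaf $J^k$ of functions of $(y,w)$ that vanish to order $k$ at $w=0$. Finally, $J^3/J^4=\Sh^3$.
\end{proof}

Call a vector field on $M\times M$ \emph{admissible} if it is Euler-like, symmetric, and preserves $\FF\times\FF$. For admissible $X$, the operator $\LL_X-1$ maps $F^1$ into $F^2$. The flip acts on $F^2/F^3$ as the identity, while the image of $t^*-s^*$ is odd. We thus obtain a chain map
\[
\Theta_X=(\LL_X-1)\circ(t^*-s^*)\colon\Omega^\bullet(\FF)\to F^3/F^4 .
\]

\begin{claim}{2}
Each admissible $X$ determines a transverse pair $(\nabla,C)$ such that $\Theta_X$ induces the morphism $\frac1{12}D_{\nabla,C}\colon\Sh^0\to\Sh^3$. Every transverse pair arises in this way.
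\end{claim}
\begin{proof}[Proof of Claim 2]
For each local leaf space $N$, the field $X$ projects to a symmetric Euler-like vector field $\bar X$ on $N\times N$. By uniqueness, its tubular neighbourhood has the form $v\mapsto(\varphi(v),\varphi(-v))$, where $\varphi\colon TN\dashrightarrow N$ has fibre derivative $\frac12\,\mathrm{id}$ along the zero section. There are unique $\nabla$ and $C$ with
\begin{equation}\label{eq:phi}
\varphi(v)=\exp^\nabla\big(\tfrac12v+\tfrac1{48}C(v,v,v)+O(|v|^4)\big):
\end{equation}
the quadratic term of $\varphi$ determines $\nabla$, and the cubic term then determines $C$. By uniqueness again, they are compatible with the transition maps. Taylor expansion gives
\[
f(\varphi(v))-f(\varphi(-v))=df(v)+\tfrac1{24}(D_{\nabla,C}f)(v)+O(|v|^4).
\]
In these coordinates $\bar X=E$, and applying $E-1$ gives the first assertion.

Conversely, given $(\nabla,C)$, define $\varphi$ by \eqref{eq:phi} without the remainder. The resulting fields $\bar X$ are compatible with the transition maps. In each chart, $\bar X+\sum u^a\partial_{u^a}$ is an Euler-like lift of $\bar X$. Glue these lifts with a partition of unity and average with the flip.
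\end{proof}

By the two claims, $\frac1{12}D_{\nabla,C}[\omega]$ is represented by $\LL_X\Omega-\Omega$ modulo $F^4$. Also, for every vector field $X$ that preserves the foliation, differentiating $\Pi^\sharp=(\Omega^\flat)^{-1}$ along the leaves gives
\begin{equation}\label{eq:PiOmega}
([X,\Pi]+\Pi)^\sharp=-\Pi^\sharp(\LL_X\Omega-\Omega)^\flat\,\Pi^\sharp .
\end{equation}

\textit{(i) $\Rightarrow$ (iii).} Choose a symmetric Euler-like $X$ with $[X,\Pi]=-\Pi$. Its flow rescales $\Pi$, so $X$ is admissible. By \eqref{eq:PiOmega}, $\LL_X\Omega=\Omega$, and hence $D_{\nabla,C}[\omega]=0$.

\textit{(iii) $\Rightarrow$ (ii).} Choose an admissible $X$ that induces the given pair. There is a global leafwise one-form $\beta$ in $F^3$ with $\LL_X\Omega-\Omega-d\beta$ in $F^4$. Extend $\Pi^\sharp$ to an algebra map from leafwise forms to multivector fields. For a function $h\in\II$ we have $\Pi^\sharp dh=\pm[\Pi,h]\in\II$, so this map sends $F^k$ into $\II^k$. Therefore $X'=X-\Pi^\sharp\beta$ is Euler-like and preserves the foliation, and $\LL_{X'}\Omega-\Omega$ lies in $F^4$. By \eqref{eq:PiOmega}, $[X',\Pi]+\Pi\in\II^4$.
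\end{proof}

\begin{example}[One-parameter families]
Let $M=S\times\RR$, with $S$ closed and connected, and with symplectic forms $\omega_y$ on the leaves $S\times\{y\}$. Put $\varpi(y)=[\omega_y]\in H^2(S;\RR)$. The operators $D_{\nabla,C}$ are exactly those of the form $\partial_y^3-a\partial_y^2-b\partial_y$ with $a,b\in C^\infty(\RR)$. So the pair groupoid is linearizable if and only if
\[
\varpi'''=a\,\varpi''+b\,\varpi'
\]
for some smooth $a$ and $b$. For $S=S^2$ this holds when the area is a Morse function, and it fails for the area $2+\sin^3y$. By comparison, cosymplectic type forces $\varpi$ to be constant.
\end{example}

\begin{example}[The Reeb foliation]
A germ of a diffeomorphism that preserves a connection and is tangent to the identity at a fixed point is the identity. The compact leaf of the Reeb foliation on $S^3$ has non-trivial holonomy that is tangent to the identity. So no leafwise area form gives a linearizable pair groupoid.
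\end{example}

\subsection{Counterexamples for general doubles}\label{sec:counter}
We now prove Theorem \ref{thm:introcounter}. Parts (i) and (iii) use one family of groupoids. Let $M=\RR\times(-\epsilon,\epsilon)$, with coordinates $(y,z)$, and let $\GG=\RR^2\times(-\epsilon,\epsilon)\times\RR^4$, with multiplication
\[
(y_1,y_2,z,u)(y_2,y_3,z,u')=(y_1,y_3,z,u+u').
\]
On $\GG$ we use the coordinates $y=\frac12(y_1+y_2)$ and $v=y_1-y_2$, so that $M=\{v=0,\ u=0\}$. For a complex function $F(y,v,z)$, put
\[
\Pi_F=\operatorname{Re}F\;\partial_{u_1}\wedge\partial_{u_2}+\operatorname{Im}F\;\partial_{u_3}\wedge\partial_{u_4}.
\]
This is a Poisson structure. If $F=h(y_1,z)-h(y_2,z)$, then $\Pi_F=\rar r-\lar r$, where $r=\operatorname{Re}h\,e_1\wedge e_2+\operatorname{Im}h\,e_3\wedge e_4\in\Gamma(\wedge^2A)$ satisfies $[r,r]=0$. In that case $(\GG,\Pi_F)$ is a Poisson groupoid with triangular bialgebroid.

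\begin{proof}[Proof of Theorem \ref{thm:introcounter}(i)]
Take $h=y^2$. Then $F=2yv$, so $\Pi_F$ is linear. The flow of an invariant spray would act by automorphisms of the cotangent algebroid, and so preserve the zero set $\{yv=0\}$. But every spray satisfies $Z(y)=y^c=v$, so its flow moves the points with $y=0$ and $v\ne0$ off this set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:introcounter}(ii)]
Let $a_1,\dots,a_n$ be distinct positive numbers, and let $b_1,\dots,b_n$ be the roots of $\prod_j(x-a_j)+\delta$, with $\delta\ne0$ so small that they are real and positive. By Newton's identities, $\sum_ja_j^k=\sum_jb_j^k$ for $k<n$. In particular, with indices modulo $n$, we can solve
\[
\lambda_j+\mu_j=a_j,\qquad\lambda_j+\mu_{j+1}=b_j .
\]
Let $\GG=\RR\ltimes\RR^{2n}$, where $t\in\RR$ multiplies the basis vectors $e_j$ and $e_j'$ by $e^{\lambda_jt}$ and $e^{\mu_jt}$. The element $r=\sum_j(a_j^{-1}e_j\wedge e_j'-b_j^{-1}e_j\wedge e'_{j+1})$ satisfies $[r,r]=0$. With $\phi(x)=(e^x-1)/x$, and viewing $e_j,e_j'$ as constant vector fields,
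\[
\Pi=\lar r-\rar r=t\sum_j\big(\phi(a_jt)\,e_j\wedge e_j'-\phi(b_jt)\,e_j\wedge e'_{j+1}\big)
=:t\sum_{j,l}m_{jl}(t)\,e_j\wedge e_l' .
\]
The matrix $m(0)$ has rank $n-1$, and
\[
\det m(t)=\prod_j\phi(a_jt)-\prod_j\phi(b_jt).
\]
Expanding $\log\phi$ in a power series shows that $\det m(t)=O(t^n)$. Gaussian elimination gives $m(t)=g(t)\big(m(0)+O(t^n)\big)g'(t)$, with smooth matrices $g,g'$ equal to the identity at $t=0$. Since $t$ is a Casimir function, the corresponding $t$-dependent linear change of coordinates on $\RR^{2n}$ linearizes $\Pi$ to order $n$.

On the other hand, $\det m$ is not identically zero. Indeed, the complex zeros of the two products nearest to the origin have moduli $2\pi/\max a_j\neq2\pi/\max b_j$. So $\Pi$ has rank $2n$ at points arbitrarily close to the identity, whereas $\Pi_\lin$ has rank at most $2n-2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:introcounter}(iii)]
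Let $\beta(z)=\exp(-e^{1/z})$ for $z>0$. All functions of $z>0$ below are extended by zero to $z\le0$. They are smooth, because each has a factor that is flat at $z=0$ while the derivatives of the other factors grow at most polynomially in $1/z$. Take $h=-iz\beta(z)e^{iy/z}$. Then
\[
F=2z\beta(z)e^{iy/z}\sin\frac{v}{2z},\qquad F_\lin=v\beta(z)e^{iy/z}.
\]

\textit{Formal linearizability.} Choose a smooth positive function $q$ on $\RR$ that equals $(2/\tau)\sin(\tau/2)$ near $\tau=0$ and is constant outside a compact set. Put $\widetilde F=F_\lin\,q(v/z)$. Then $F-\widetilde F$ is flat along $v=0$, so it suffices to linearize $\Pi_{\widetilde F}$.

Let $\psi=(\tau q'/q)(v/z)$, which is bounded and vanishes at $v=0$, and let $R=y\partial_y+z\partial_z$. For $z>0$,
\[
E\widetilde F=(1+\psi)\widetilde F,\qquad R\widetilde F=\big(z^{-1}e^{1/z}-\psi\big)\widetilde F .
\]
The function $\eta=ze^{-1/z}\psi$ is smooth and vanishes at $v=0$. Choose $\epsilon$ so small that $|\eta|<1$. Then
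\[
X=E-\frac{\eta}{1-\eta}\,R
\]
is Euler-like and satisfies $X\widetilde F=\widetilde F$. As $[X,\partial_{u_j}]=-\partial_{u_j}$, we get $[X,\Pi_{\widetilde F}]=-\Pi_{\widetilde F}$, and Lemma \ref{lem:euler} applies.

\textit{Non-linearizability.} Consider the set of points at which a bivector field vanishes but is not flat. For $\Pi_{F_\lin}$ it is $\{z>0,\ v=0\}$, and each of its points is joined to $M$ within the set by a ray. For $\Pi_F$ it is
\[
\Sigma=\{z>0,\ v\in2\pi z\mathbb Z\}.
\]
If $\Pi_F$ were linearizable, every point of $\Sigma$ in some neighbourhood of $M$ would be joined to $M$ by a path in $\Sigma$. But $v/z$ is constant along such a path, and the points $(y,v,z,u)=(0,2\pi z,z,0)$ of $\Sigma$ converge to a point of $M$ as $z\to0^+$.
\end{proof}

\end{document}
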